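\documentclass[twoside,10pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\inn}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\dM}{\partial M}
\newcommand{\g}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Sharp existence results for Lichnerowicz-type equations]{Sharp existence results for Lichnerowicz-type equations with sign-changing nonlinearities on manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

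\begin{abstract}
We give necessary and sufficient conditions for the existence of positive solutions of Lichnerowicz-type equations with nonlinear Neumann conditions. The manifold is arbitrary and the coefficients are unrestricted at infinity. A single spectral condition decides solvability whenever the set on which the absorption strongly degenerates has compact components, and this hypothesis is sharp. For boundary conditions of power type we also determine the exact range of the parameter in front of the focusing term.
\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with positive solutions of
\begin{equation}\label{P}
\begin{cases}
\Delta u+a(x)u-b(x)u^{\sigma}+c(x)u^{\tau}=0 & \text{on $\inn M$},\\
\partial_\nu u=g(x,u) & \text{on $\dM$},
\end{cases}
\end{equation}
where $M$ is a Riemannian manifold of dimension $m\ge2$ with outer normal $\nu$, and neither $M$ nor $\dM$ need be compact. Here $\tau<1<\sigma$, $c\ge0$, the quotient $g(x,t)/t$ is non-increasing in $t$, and $b$ may change sign.

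For $\sigma=\frac{m+2}{m-2}$ and $\tau=-\frac{3m-2}{m-2}$, this is the Hamiltonian constraint of the Einstein-scalar field equations in the conformal method. Up to constants, $b$ is then the square of the mean curvature minus the potential of the field. Boundary conditions given by sums of powers of $u$ describe excised black holes \cite{HT}.

On closed manifolds with $b\ge0$, solvability is decided by an eigenvalue of the zero set of $b$; see \cite{Gi} and the earlier works \cite{Ra,DM} on prescribed scalar curvature. For $b$ negative somewhere, existence, non-existence and thresholds are studied in \cite{HPP,Pr}. Less is known on noncompact manifolds with no model at infinity. The case $c\equiv0$ is treated in \cite{PRS,BMR}. In \cite{AR1} one has $\dM=\emptyset$ and $b\ge0$ with compact zero set, and further spectral or pointwise assumptions provide a subsolution. Barriers for the coupled constraints are built in \cite{ALM} under bounded geometry. Finite-energy solutions are found in \cite{BDS} under coercivity, curvature and smallness assumptions.

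The closest result is due to Albanese and Rigoli. Let $(P_\theta)$, $\theta\ge0$, denote problem \eqref{P} with $b$ replaced by
\[
b_\theta=b_+-\theta b_- .
\]
Theorem A of \cite{AR2} gives a bounded positive solution of $(P_\theta)$ for small $\theta$, on a complete manifold with nonempty boundary, under the following assumptions:
\begin{itemize}
\item $B_0=\{b\le0\}$ and $C_0=\{c=0\}$ are compact;
\item the first Zaremba (mixed Dirichlet--Neumann) eigenvalues of $\Delta+a$ on $B_0$ and of $\Delta-a$ on $C_0$ are positive;
\item $(a_++c)/b_+$ and $(a_-+b_+)/c$ are bounded at infinity;
\item $g(\cdot,t)\ge0$ for small $t$, $g(\cdot,t)\le0$ for large $t$, and $g(x,t)/t$ tends to $+\infty$ as $t\to0$ and to $-\infty$ as $t\to\infty$.
\end{itemize}

Our main result, Theorem A below, replaces this list by one spectral condition which is also necessary. The set $B_0$ may be noncompact. We only ask that a subset $Z\subset B_0$, where $b_+$ degenerates very fast, have compact connected components. For example, if $b\ge0$, $c\not\equiv0$ and $|\log b|^s$ is locally integrable for some $s>m-1$, then \eqref{P} is always solvable. This is false for $s=m-1$. Corollary B gives bounded solutions and contains the theorem of \cite{AR2}.

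We then remove the smallness of $\theta$ when $g$ is a sum of powers with exponents at most $\sigma$. Theorem C shows that the critical value of $\theta$ is attained in an optimal range of $\sigma$, which contains the relativistic exponent in every dimension. Theorem D computes this value, and characterizes both solvability and bounded solvability with no hypothesis on $b$. We do not settle these two questions for general $g$, and we make no claim about positive lower bounds at infinity.

Several ideas come from earlier work. Our eigenvalue is modelled on \cite{BO,DM,Gi}, and the combination of a local upper bound away from $B_0$ with spectral control near $B_0$ is used in \cite{AR1}. Zeros of $b$ enclosed by sets where $b>0$ are familiar from the theory of large solutions \cite{LW}, as is the propagation of blow-up along very flat zeros \cite{MS}. Our local bound adapts Domar's argument for subharmonic functions \cite{Do}. Testing stability with powers of the solution goes back to \cite{CR}, see also \cite{Fa}, and the resulting exponent is that of \cite{JL}. Theorem D is in the spirit of the duality criterion of \cite{BP}, and uses the substitution $u^{1-\sigma}$ of \cite{KW}.

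\section{The geometric setting and main results}
Throughout, $M$ is a smooth connected Riemannian manifold with smooth, possibly empty, boundary. It need not be complete. Topological notions refer to $M$, so open sets and supports may meet $\dM$. In particular, elements of $W^{1,2}_0(\Omega)$, the closure of $C_c^\infty(\Omega)$ in $W^{1,2}(M)$, need not vanish on $\Omega\cap\dM$.

Let $a,b,c\in C^{0,\alpha}_{loc}(M)$ with $c\ge0$, let $g\in C^0(\dM\times(0,\infty))$, and set
\[
p=\sigma-1,\quad f(x,t)=at-bt^\sigma+ct^\tau,\quad F=f/t,\quad G=g/t .
\]
We assume that $G$ is non-increasing in $t$, and denote by $G_\infty(x)\in[-\infty,\infty)$ its limit as $t\to\infty$. We also assume throughout that a source term is present:
\begin{equation}\label{H}
\begin{gathered}
\text{either $c\not\equiv0$, or on a nonempty open set $\Sigma\subset\dM$}\\
\text{$G(x,0^+)=+\infty$ and $G(x,t)>G_\infty(x)$ for all $t>0$.}
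\end{gathered}
\end{equation}
Some such condition is needed, as is seen by taking $M$ compact, $a=c=0$, $b=1$, $g=0$.

A \emph{supersolution} of \eqref{P} is a function $u\in W^{1,2}_{loc}(M)$, locally bounded between positive constants, such that
\[
\int_M\g{\nabla u}{\nabla\psi}\ge\int_Mf(x,u)\psi+\int_{\dM}g(x,u)\psi\qquad\text{for all }0\le\psi\in C_c^\infty(M).
\]
Subsolutions and solutions, on $M$ or on open subsets, are defined in the same way; thus solutions are always positive. By elliptic regularity they belong to $C^2(\inn M)\cap C^0(M)$. If $g$ is locally H\"older, they are $C^1$ up to $\dM$ and the boundary condition holds pointwise.

Suppose that $(P_0)$ is solvable, and put
\[
\theta^*=\sup\{\theta\ge0:\ (P_\theta)\text{ is solvable}\}.
\]
We shall see in Section \ref{sub} that $(P_\theta)$ is then solvable for all $\theta\in[0,\theta^*)$, that each solvable $(P_\theta)$ has a minimal solution $u_\theta$, and that $\theta^*<\infty$ exactly when $b_-\not\equiv0$.

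For compact $K\subset M$ define
\begin{gather*}
Q(\varphi)=\int_M\left(|\nabla\varphi|^2-a\varphi^2\right)-\int_{\dM}G_\infty\varphi^2,\\
\lambda(K)=\inf\left\{Q(\varphi):\ \varphi\in W^{1,2}(M),\ \varphi=0\text{ a.e. on }M\setminus K,\ \|\varphi\|_{L^2}=1\right\},
\end{gather*}
with $0\cdot\infty=0$ and $\inf\emptyset=+\infty$. In particular $\lambda(K)=+\infty$ if $K$ has measure zero.

Finally, let $Z$ be the set of points having \emph{no} relatively compact neighbourhood $N$ such that
\begin{equation}\label{dom}
\int_1^\infty\left(\frac{V_N(t)}{t}\right)^{1/m}dt<\infty,\qquad V_N(t)=\vol\{x\in N:\ b(x)<e^{-t}\}.
\end{equation}
The set $Z$ is closed and $\supp b_-\subset Z\subset B_0$.

\begin{thmA}
Suppose that every connected component of $Z$ is compact. The following are equivalent:
\begin{itemize}
\item[i)] $\lambda(K)>0$ for every component $K$ of $Z$;
\item[ii)] $(P_\theta)$ has a positive solution for some $\theta\ge0$;
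\item[iii)] there is a positive $\ep\in C^0(M)$ such that \eqref{P} has a positive solution whenever $b$ is replaced by a locally H\"older function $\tilde b\ge b_+-\ep$.
\end{itemize}
In particular, if $b_-$ has compact support, then $(P_\theta)$ is solvable for all small $\theta>0$ if and only if \textup{i)} holds.
\end{thmA}

\begin{rmk}
The hypothesis holds if the components of $B_0$ are compact, but it is much weaker. By Chebyshev's inequality, $x\notin Z$ if $|\log b_+|^s$ is integrable near $x$ for some $s>m-1$. So $Z=\emptyset$ if $b\ge0$ is smooth and has no zeros of infinite order, and then \eqref{P} is solvable for all $M,a,c,g$ as above. Proposition \ref{ex1} shows that the compactness of the components cannot be dropped. It also shows that the bound $V_N(t)=O(t^{1-m}(\log t)^{-\beta})$, which implies \eqref{dom} for $\beta>m$, does not suffice for $\beta=m$.
\end{rmk}

\begin{corB}
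Suppose that the components of $Z$ are compact and that \textup{i)} holds. Assume that $a_++c\le\Gamma b$ and $g(\cdot,\gamma)\le0$ outside a compact set, for some constants $\Gamma,\gamma>0$. Then $\theta^*>0$, and $u_\theta$ is bounded whenever $(P_\theta)$ is solvable.
\end{corB}

\begin{rmk}
Under the hypotheses of \cite[Theorem A]{AR2}, condition \eqref{H} holds with $\Sigma=\dM$, and $G_\infty\equiv-\infty$. Hence, for $K\subset B_0$, the number $\lambda(K)$ is a Dirichlet eigenvalue, not smaller than the Zaremba eigenvalue of $B_0$. So Corollary B contains that theorem. It uses neither completeness, nor any condition on $C_0$, nor the bound on $(a_-+b_+)/c$.
\end{rmk}

The remaining results concern finite sums
\begin{equation}\label{G}
g(x,t)=\sum_ig_i(x)t^{q_i},\qquad g_i\in C^0(\dM),\quad (q_i-1)g_i\le0,\quad q_i\le\sigma,
\end{equation}
with distinct exponents. For the relativistic $\sigma$, this allows the exponents $1$ and $\pm\frac m{m-2}$ of the horizon conditions, with defocusing signs.

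\begin{thmC}
Suppose that the components of $Z$ are compact, that \textup{i)} holds and that $b_-\not\equiv0$. Assume either \eqref{G} or $Z\cap\dM=\emptyset$. If
\begin{equation}\label{JL}
m<2+\frac{4\sigma}{\sigma-1}+4\sqrt{\frac{\sigma}{\sigma-1}},
\end{equation}
then $(P_\theta)$ is solvable if and only if $0\le\theta\le\theta^*$.
\end{thmC}

Condition \eqref{JL} holds for all $\sigma$ if $m\le10$, and for all $m\geq3$ if $\sigma\le\frac{m+2}{m-2}$. It is optimal by Proposition \ref{ex2}.

To compute $\theta^*$, call $(\rho,Y)$ a \emph{test pair} if $0\le\rho\in C^1_c(M)$, $Y$ is a $C^1$ vector field, and $|\nabla\rho-pY|^2\le C\rho$ for some constant $C$. Set
\[
\mathcal R=\dv Y+\frac{|\nabla\rho-pY|^2}{4\sigma\rho},
\]
where the quotient is $0$ on $\{\rho=0\}$. For a Borel function $\Lambda:M\to(0,\infty]$, locally bounded away from zero, define
\[
I_\Lambda(\rho,Y)=\int_M\sup_{0<t<\Lambda}\frac{(\mathcal R-a\rho)t-c\rho t^\tau}{t^\sigma}
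+\int_{\dM}\sup_{0<t<\Lambda}\frac{-\g Y\nu t-\rho g(x,t)}{t^\sigma}.
\]
This quantity lies in $(-\infty,+\infty]$ and does not involve $b$. Consider the condition
\begin{equation}\label{D}
\int_Mb\rho+I_\Lambda(\rho,Y)\ge0\qquad\text{for every test pair }(\rho,Y).
\end{equation}

\begin{thmD}
Assume \eqref{G}, and let $b\in C^{0,\alpha}_{loc}(M)$ be arbitrary.
\begin{itemize}
\item[a)] Let $\Lambda$ be finite and continuous. Then \eqref{P} has a positive solution $u\le\Lambda$ if and only if \eqref{D} holds. In particular, a bounded solution exists if and only if \eqref{D} holds for some finite constant $\Lambda$.
\item[b)] Problem \eqref{P} has a positive solution if and only if for every compact $K$ there is $T<\infty$ such that \eqref{D} holds with $\Lambda=T$ on $K$ and $\Lambda=\infty$ elsewhere.
\item[c)] If $(P_0)$ is solvable and $b_-\not\equiv0$, then
\[
\theta^*=\inf\left\{\frac{\int_Mb_+\rho+I_\infty(\rho,Y)}{\int_Mb_-\rho}:\ (\rho,Y)\text{ a test pair},\ \int_Mb_-\rho>0\right\},
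\]
and $u_0\le u_\theta\le(1-\theta/\theta^*)^{-1/p}u_0$ for $0\le\theta<\theta^*$.
\end{itemize}
\end{thmD}

Consequently, if \eqref{G} and \eqref{JL} hold and $Z$ has compact components, the unperturbed problem \eqref{P} is solvable if and only if i) holds and \eqref{D} holds with $\Lambda\equiv\infty$.

\section{The method of sub/supersolutions}
We use three standard local facts.

(E1) For functions supported in a fixed compact set, $W^{1,2}(M)$ maps compactly into $L^2(M)$ and $L^2(\dM)$, and $\int_{\dM}\varphi^2\le\epsilon\int_M|\nabla\varphi|^2+C_\epsilon\int_M\varphi^2$ for every $\epsilon>0$.

(E2) Let $0\le u\in W^{1,2}_{loc}(N)$ satisfy $-\Delta u\le Vu$, $\partial_\nu u\le Hu$ weakly on a relatively compact open set $N$, with $H$ constant and $V\in L^s(N)$, $s>m/2$. For compact $K\subset N$ one has $\sup_Ku\le C\|u\|_{L^2(N)}$, where $C$ depends on $V$ only through a bound for $\|V\|_{L^s}$. If $V=H$ and $u$ is continuous, then $u(x)^2\le CR^{-m}\int_{B_R(x)}u^2$ for $x\in K$ and small $R$. This is Moser's estimate \cite[Chapter 8]{GT}; near $\dM$ one multiplies $u$ by $e^{H\dist(\cdot,\dM)}$ and reflects.

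(E3) Consider solutions on open sets exhausting $M$, locally uniformly bounded between positive constants, of problems whose coefficients converge locally uniformly. Then a subsequence converges to a solution of the limit problem. This follows from Caccioppoli's inequality and (E1).

Testing a supersolution $u$ with $\varphi^2/u$ gives Picone's inequality
\begin{equation}\label{pic}
\int_M\left(|\nabla\varphi|^2-F(x,u)\varphi^2\right)-\int_{\dM}G(x,u)\varphi^2\ge\int_M|\nabla\varphi-\varphi\nabla\log u|^2
\end{equation}
for $\varphi\in C_c^\infty(M)$. By density and Fatou's lemma it holds for all compactly supported $\varphi\in W^{1,2}(M)$.

The minimum of two supersolutions $u_1,u_2$ is a supersolution. To see this, let $\chi=\min\{(u_2-u_1)_+/\epsilon,1\}$ and test the two inequalities with $\psi\chi$ and $\psi(1-\chi)$. Add them, discard the term $\psi\g{\nabla(u_1-u_2)}{\nabla\chi}\le0$, and let $\epsilon\to0$.

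The next form of the monotone iteration needs only the continuity of $g$.

\begin{pro}\label{iter}
Let $\Omega$ be open and relatively compact. Let $\phi\in C^\infty(M)$ be positive on $\overline\Omega$ and a subsolution on $\Omega$. If there is a supersolution $\bar u\ge\phi$ on $M$, then there is a solution $u\ge\phi$ on $\Omega$ which lies below every such supersolution.
\end{pro}

\begin{proof}
Let $J\subset(0,\infty)$ be a compact interval containing the values of $\phi$ and $\bar u$ on $\Omega$. For $t>s$ we have $g(x,t)-g(x,s)\le(t-s)G(x,s)$. Hence, for large $H>0$, both $f+Ht$ and $\beta=Ht-g$ are non-decreasing in $t\in J$ for $x\in\overline\Omega$. Extend $\beta$ continuously by constants outside $J$. For $\phi\le w\le\bar u$, let $z=\mathcal Tw\in\phi+W^{1,2}_0(\Omega)$ be the weak solution of
\[
-\Delta z+Hz=f(x,w)+Hw,\qquad\partial_\nu z+\beta(x,z)=Hw,
\]
obtained by minimizing a strictly convex coercive functional. Testing differences with their positive parts shows that $\mathcal T$ preserves order and that $\phi\le\mathcal Tw\le\bar u$. Thus $\mathcal T^k\phi$ increases and is bounded in $W^{1,2}(\Omega)$, and its limit $u$ is a solution. If $\bar u'\ge\phi$ is another supersolution, the same comparison applies to $\min\{\bar u,\bar u'\}$ and gives $u\le\bar u'$.
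\end{proof}

\section{Construction of a subsolution}\label{sub}
Our subsolutions have compact support. This is why no assumption on $C_0$, or on $c$ at infinity, is needed.

\begin{lem}\label{bar}
For every compact $K\subset M$ there are $\delta,t_0>0$ and $\phi\in C_c^\infty(M)$, positive on $K$ and with $0\le\phi\le t_0$, such that for all $t\in(0,t_0]$
\begin{equation}\label{phi}
\Delta\phi+F(x,t)\phi\ge\delta\phi\ \text{ on }M,\qquad\partial_\nu\phi\le(G(x,t)-\delta)\phi\ \text{ on }\dM.
\end{equation}
Any such $\phi$ lies below every supersolution defined near $\supp\phi$.
\end{lem}

\begin{proof}
Let $\mathcal B$ be the set of $0\le\phi\in C_c^\infty(M)$ satisfying \eqref{phi} for some $\delta,t_0\in(0,1]$. It is closed under sums and positive multiples. For the first assertion it therefore suffices to show that the open set $E=\bigcup_{\phi\in\mathcal B}\{\phi>0\}$ is nonempty and closed. Note that $F$ and $G$ are bounded below for $t\le1$, locally uniformly in $x$.

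We work in small charts. At the boundary we use Fermi charts, in which $x_m=\dist(\cdot,\dM)$. For $h=R^2-|x-z|^2$, let $\xi_k=e^{-k/h}$ on $\{h>0\}$ and $\xi_k=0$ elsewhere. On $\{h>0\}$,
\begin{equation}\label{xi}
\Delta\xi_k=kh^{-4}\left[(k-2h)|\nabla h|^2+h^2\Delta h\right]\xi_k .
\end{equation}
In particular $\Delta\xi_1\ge-C\xi_1$.

If $c\not\equiv0$, then $\xi_1\in\mathcal B$ when its support lies in $\{c>0\}\cap\inn M$. Otherwise take $z\in\Sigma$, $R$ small and $\phi=e^{-jx_m}\xi_1$. Since $\partial_m\xi_1\le0$, with equality on $\dM$, we have $\Delta\phi\ge(j^2-Cj-C)\phi$ and $\partial_\nu\phi=j\phi$. Choose $j$ large and then, by Dini's theorem, $t_0$ small. This gives $\phi\in\mathcal B$, so $E\ne\emptyset$.

Let $y\in\overline E$. In a chart around $y$, fix a small $R$ and choose $z\in E\cap\inn M$ with $|z-y|<R$. Take $\phi\in\mathcal B$ positive on a small closed ball $S\subset\inn M$ centred at $z$. On $\{h\ge0\}\setminus S$ the gradient of $h$ is bounded away from zero, and on $\dM$ we have $\partial_\nu h=-2z_m<0$. By \eqref{xi}, for large $k$ the function $\xi_k$ satisfies \eqref{phi} outside $S$ with $\delta=t_0=1$. On $S$, the error made by $\epsilon\xi_k$ is absorbed by $\delta\phi/2$ if $\epsilon$ is small. Hence $\phi+\epsilon\xi_k\in\mathcal B$ and $y\in E$.

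Finally, let $u$ be a supersolution and $\Theta=(\phi/u-1)_+$. Where $\Theta>0$ we have $u<t_0$, so \eqref{phi} holds with $t=u(x)$. Multiply it by $u\Theta$, integrate by parts, and subtract the inequality for $u$ tested with $\phi\Theta$. The result is
\[
\int_Mu^2|\nabla\Theta|^2\le-\delta\int_Mu\phi\Theta,
\]
and so $\Theta=0$.
\end{proof}

\begin{pro}\label{min}
If \eqref{P} has a supersolution, then it has a solution which lies below every supersolution.
\end{pro}

\begin{proof}
Exhaust $M$ by relatively compact open sets $\Omega_n$, and let $\phi_n$ be given by Lemma \ref{bar} for $K=\overline\Omega_n$. Then $\phi_n$ is a subsolution on $\Omega_n$ and lies below all supersolutions on $M$. Proposition \ref{iter} gives a solution $u_n$ on $\Omega_n$ which also lies below all of them. By Lemma \ref{bar}, $u_n\ge\phi_j$ as soon as $\supp\phi_j\subset\Omega_n$. We conclude by (E3).
\end{proof}

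A solution of $(P_{\theta'})$ is a supersolution of $(P_\theta)$ for $\theta\le\theta'$. Hence the solvable parameters form an interval, on which the minimal solution $u_\theta$ is non-decreasing. By \eqref{pic},
\begin{equation}\label{neg}
\theta\int_Mb_-u_\theta^p\varphi^2\le\int_M\left(|\nabla\varphi|^2-a\varphi^2\right)\qquad\text{for }\varphi\in C_c^\infty(\{b<0\}\cap\inn M).
\end{equation}
Since $u_\theta\ge u_0$, this shows that $\theta^*<\infty$ if $b_-\not\equiv0$.

\section{Construction of a supersolution}
We begin with an estimate of Keller--Osserman type which holds across the zeros of $b$ lying outside $Z$.

\begin{pro}\label{KO}
Let $N$ be an open neighbourhood of $x_0\notin Z$, and let $H>0$. There are $R_0,C>0$ such that every non-negative weak solution $u\in C^0(N)\cap W^{1,2}_{loc}(N)$ of
\begin{equation}\label{ineq}
\Delta u\ge b_+u^\sigma-Hu,\qquad\partial_\nu u\le Hu
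\end{equation}
satisfies $u\le C$ on $B_{R_0}(x_0)$.
\end{pro}

\begin{proof}
Shrinking $N$, we may assume \eqref{dom}. Choose $R_0$ small, with $B_{3R_0}(x_0)$ relatively compact in $N$. All constants below are independent of $u$. For balls centred at $x\in B_{2R_0}(x_0)$, with $2R\le R_0$, we have
\begin{equation}\label{mv}
u(x)^2\le\frac{C_0}{R^m}\int_{B_R}u^2,\qquad\int_{B_R}b_+u^{\sigma+1}\le\frac{C_0}{R^2}\int_{B_{2R}}u^2,\qquad\vol B_{2R}\le C_0R^m .
\end{equation}
The first inequality is (E2). The second follows by testing \eqref{ineq} with $\zeta^2u$, for a cut-off function $\zeta$, and absorbing the boundary term by (E1). Fix $l\in\mathbb N$ with $C_0^24^{-l}\le1/2$, and put
\[
E_k=\{y\in N:\ 2^{k-l}\le u(y)\le2^{k+1},\ b(y)<2^{-pk/2}\}.
\]

Suppose that $u(x)\ge2^k$ and that $u\le2^{k+1}$ on $B_{2R}(x)$. By the first inequality in \eqref{mv}, the set $A=B_R(x)\cap\{u\ge2^{k-l}\}$ has volume at least $R^m/(8C_0)$. By the second, $\vol(A\setminus E_k)\le CR^{m-2}2^{-pk/2}$. Therefore
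\[
R<R_k:=C_1\left((\vol E_k)^{1/m}+2^{-pk/4}\right)
\]
for a suitable $C_1$. In other words, if $x\in B_{2R_0}(x_0)$, $u(x)\ge2^k$ and $2R_k\le R_0$, then $u>2^{k+1}$ somewhere in $B_{2R_k}(x)$.

Each point lies in at most $l+2$ of the sets $E_k$. H\"older's inequality thus gives
\[
\sum_{2^j\le k<2^{j+1}}(\vol E_k)^{1/m}\le\left((l+2)\,2^{j(m-1)}\,V_N(2^{j-1}p\log2)\right)^{1/m}.
\]
As $V_N$ is non-increasing, \eqref{dom} makes the right-hand side summable in $j$. So there is $k_0$, independent of $u$, with $\sum_{k\ge k_0}2R_k<R_0$. If $u\ge2^{k_0}$ at some point of $B_{R_0}(x_0)$, we find inductively points $x_k\in B_{2R_0}(x_0)$ with $u(x_k)\ge2^k$ for all $k\ge k_0$. This contradicts the continuity of $u$.
\end{proof}

Near $Z$ we use the spectral condition. Let $Q_T$ be the form $Q$ with $G(\cdot,T)$ in place of $G_\infty$, so that $Q_T\uparrow Q$ as $T\to\infty$.

\begin{lem}\label{lsc}
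Let $z_j\in W^{1,2}(M)$ be supported in a fixed compact set, with $\|z_j\|_{L^2}=1$ and $\limsup_jQ_T(z_j)\le0$ for every $T\ge1$. Then a subsequence converges in $L^2$ to some $z\in W^{1,2}(M)$ with $Q(z)\le0$.
\end{lem}

\begin{proof}
By (E1), the bound on $Q_1(z_j)$ bounds $z_j$ in $W^{1,2}$, and a weak limit $z$ satisfies $Q_T(z)\le0$ for all $T$. Let $T\to\infty$ and use monotone convergence.
\end{proof}

Suppose now that $K$ is a compact component of $Z$ with $\lambda(K)>0$. By the \v Sura-Bura theorem, a compact component of a locally compact Hausdorff space has a base of compact open neighbourhoods. Hence $K=\bigcap K_j$ for a decreasing sequence of compact, relatively open subsets of $Z$. If $\lambda(K_j)\le0$ for all $j$, Lemma \ref{lsc} would give $\lambda(K)\le0$. So we can choose $K'=K_j$ and $\zeta\in C_c^\infty(M)$ with
\begin{equation}\label{cut}
K\subset K',\quad\lambda(K')>0,\quad0\le\zeta\le1,\quad\zeta=1\text{ near }K',\quad Z\cap\supp\zeta=K'.
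\end{equation}

\begin{pro}\label{super}
Suppose that every component $K$ of $Z$ is compact and has $\lambda(K)>0$. Then \eqref{P}, with $(b,c)$ replaced by $(b_+,c+1)$, has a solution.
\end{pro}

\begin{proof}
Exhaust $M$ by connected, relatively compact open sets $\Omega_n$, and take $\psi\in C^\infty(M)$ with $\partial_\nu\psi\ge G(\cdot,1)$. A large multiple of $e^\psi$ is a supersolution on $\Omega_n$ for the coefficients $(b_++1/n,c+1)$. Proposition \ref{min}, applied to the manifold $\Omega_n$, gives a solution $u_n$ there. By Lemma \ref{bar} for the coefficients $(b_++1,c+1)$, the $u_n$ are locally uniformly bounded away from zero. Hence they satisfy \eqref{ineq} locally, with $H$ independent of $n$. By Proposition \ref{KO} they are locally uniformly bounded on $M\setminus Z$.

Let $K',\zeta$ be as in \eqref{cut}. Testing the equation with $\zeta^2u_n$ gives
\begin{align*}
Q_T(\zeta u_n)\le{}&\int_Mu_n^2|\nabla\zeta|^2+\int_M(c+1)\zeta^2u_n^{\tau+1}\\
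&+\int_{\dM}\left(G(x,u_n)-G(x,T)\right)\zeta^2u_n^2 .
\end{align*}
The first term is bounded, since $\supp\nabla\zeta$ misses $Z$. The last is bounded above for fixed $T$, since its integrand is non-positive where $u_n\ge T$. As $\tau<1$, the second is at most $\epsilon\|\zeta u_n\|_{L^2}^2+C_\epsilon$ for every $\epsilon>0$.

If $\|\zeta u_n\|_{L^2}\to\infty$ along a subsequence, Lemma \ref{lsc} therefore applies to $\zeta u_n/\|\zeta u_n\|_{L^2}$. The limit vanishes a.e.\ outside $K'$, which contradicts $\lambda(K')>0$. So $\zeta u_n$ is bounded in $L^2$, and (E2) bounds $u_n$ near $K'$. We conclude by (E3).
\end{proof}

For arbitrary $b$ we obtain a supersolution by convex duality instead. Under \eqref{G}, the functions
\begin{align*}
\Phi(x,v)&=vF(x,v^{-1/p})=av-b+cv^{(\sigma-\tau)/p},\\
\Psi(x,v)&=vG(x,v^{-1/p})=\sum_ig_iv^{(\sigma-q_i)/p}
\end{align*}
are convex in $v>0$, whatever the sign of $b$.

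\begin{pro}\label{dual}
Assume \eqref{G}, and assume \eqref{D} for a finite continuous $\Lambda$. Then \eqref{P} has a supersolution $u\le\Lambda$.
\end{pro}

\begin{proof}
Let $\ell=\Lambda^{-p}$. For a test pair $\pi=(\rho,Y)$, and locally bounded Borel functions $v\ge\ell$ on $M$ and $w\ge\ell$ on $\dM$, put
\[
\mathcal L(\pi;v,w)=\int_M\left(\mathcal Rv-\rho\Phi(x,v)\right)-\int_{\dM}\left(\g Y\nu w+\rho\Psi(x,w)\right).
\]
The test pairs form a convex cone, and $\mathcal L$ is convex in $\pi$ and concave in $(v,w)$. Condition \eqref{D} says that $\sup_{v,w}\mathcal L(\pi;v,w)\ge0$ for each $\pi$. Indeed, one can maximize pointwise over finitely many of the values $\ell+q$, with $q\ge0$ rational, and use monotone convergence.

\emph{Step 1: approximate solutions.} Given $\pi_1,\dots,\pi_n$ and $\epsilon>0$, some $(v,w)$ satisfies $\mathcal L(\pi_i;v,w)>-\epsilon$ for all $i$. Otherwise the convex set
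\[
\bigcup_{(v,w)}\{y\in\R^n:\ y_i\le\mathcal L(\pi_i;v,w)\text{ for all }i\}
\]
would miss $(-\epsilon,\infty)^n$. A separating hyperplane would give $s_i\ge0$, of sum $1$, with $\mathcal L(\sum s_i\pi_i;v,w)\le\sum s_i\mathcal L(\pi_i;v,w)\le-\epsilon$ for all $(v,w)$, contrary to \eqref{D}. Indexing by finite families and by $\epsilon$, we obtain a net $(v_j,w_j)$ with
\begin{equation}\label{net}
\liminf_j\mathcal L(\pi;v_j,w_j)\ge0\qquad\text{for every test pair }\pi.
\end{equation}

\emph{Step 2: compactness.} With $\phi$ as in Lemma \ref{bar}, take $\rho=\phi^{\sigma+1}$ and $Y=-\phi^\sigma\nabla\phi$. Then $\nabla\rho-pY=2\sigma\phi^\sigma\nabla\phi$, so this is a test pair, and $\mathcal R=-\phi^\sigma\Delta\phi$. Applying \eqref{phi} wherever $v$ or $w$ exceeds $t_0^{-p}$, we get
\[
\mathcal L(\pi;v,w)\le C-\delta\int_M\rho v-\delta\int_{\dM}\rho w .
\]
So $v_j$ and $w_j$ are eventually bounded in $L^1$ on each compact set. Along a universal subnet they converge vaguely to Radon measures $\mu$ on $M$ and $\mu'$ on $\dM$.

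\emph{Step 3: the limit is a Sobolev function.} From now on we use the pairs with $0\le\rho\in C_c^\infty(M)$ and $pY=\nabla\rho-2\sigma\rho X$, where $X$ is a smooth vector field. For them $\mathcal R=\dv Y+\sigma\rho|X|^2$. Choose $H\in C^\infty(M)$ with $\Phi,\Psi\ge-Hv$ for $v\ge\ell$. Then \eqref{net} gives
\begin{equation}\label{lin}
\int_M(\mathcal R+H\rho)\,d\mu+\int_{\dM}(H\rho-\g Y\nu)\,d\mu'\ge0 .
\end{equation}
Fix $\rho$ equal to $1$ on a relatively compact open set $\Omega$. Apply \eqref{lin} to all real multiples of a field $X$ supported in $\Omega$. This shows that the left-hand side of \eqref{riesz} below is bounded by $C\|X\|_{L^2(\mu)}$. Hence there is a field $\Xi\in L^2(\Omega,\mu)$ such that, for all such $X$,
\begin{equation}\label{riesz}
\int_M\dv X\,d\mu-\int_{\dM}\g X\nu\,d\mu'=-\int_M\g X\Xi\,d\mu .
\end{equation}
In a Fermi chart take $X=\epsilon\psi\,\eta(x_m/\epsilon)\nabla x_m$, where $\psi$ is a cut-off function, $\eta\in C_c^\infty(\R)$, $\eta(0)=0$ and $\eta'(0)=1$. Letting $\epsilon\to0$ yields $\mu(\dM)=0$.

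In $\inn M$, \eqref{riesz} says that the distributional gradient of $\mu$ is the measure $\Xi\mu$. So $\mu$ has a density $v\in BV_{loc}(\inn M)$, with $v\ge\ell$, and $\nabla v=v\,\Xi$ is integrable on $\Omega$. Thus $v\in W^{1,1}_{loc}(M)$. By \eqref{riesz} and the divergence theorem, $\mu'$ is given by the trace of $v$.

\emph{Step 4: $v$ is locally bounded.} Every point has a neighbourhood $N$ so small that the form $\int_M(|\nabla\xi|^2-pH\xi^2)-\int_{\dM}pH\xi^2$ is coercive on $W_0^{1,2}(N)$. Let $N'$ be a smaller neighbourhood, and let $0\le\zeta\in C_c^\infty(N)$ equal $1$ near $\overline{N'}$. For $0\le h\in C_c^\infty(N')$, let $\xi\in W^{1,2}_0(N)$ solve
\[
-\Delta\xi-pH\xi=h,\qquad\partial_\nu\xi=pH\xi .
\]
Then $\xi$ is non-negative and smooth on $N$. Inequality \eqref{lin} with $\rho=\zeta\xi$ and $X=0$ gives
\[
\int_Mvh\le C\sup_{\supp\nabla\zeta}(\xi+|\nabla\xi|)\le C'\|h\|_{L^1},
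\]
because the Green function of this linear problem is smooth off the diagonal in $N\times N$. So $v$ is bounded on $N'$. Since $\nabla v=v\,\Xi$, it follows that $v\in W^{1,2}_{loc}(M)$.

\emph{Step 5: conclusion.} For positive continuous $z$ we have $\Phi(x,v_j)\ge\Phi(x,z)+\Phi_v(x,z)(v_j-z)$. Integrate against $\rho$ and pass to the limit. Then let $z\to v$ a.e., with $z$ between fixed positive constants on $\supp\rho$. This gives $\liminf\int\rho\Phi(x,v_j)\ge\int\rho\Phi(x,v)$, and the same argument applies to $\Psi$ and $w_j$.

Put $u=v^{-1/p}\le\Lambda$. By \eqref{net} and an integration by parts,
\[
\int_Mv\left(\g{\nabla\rho-2\sigma\rho X}{\nabla\log u}+\sigma\rho|X|^2\right)\ge\int_M\rho\Phi(x,v)+\int_{\dM}\rho\Psi(x,v).
\]
Letting $X\to\nabla\log u$ in $L^2_{loc}$, we obtain
\[
\int_M\g{\nabla u}{\nabla(\rho u^{-\sigma})}\ge\int_Mf(x,u)\rho u^{-\sigma}+\int_{\dM}g(x,u)\rho u^{-\sigma}.
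\]
By bounded approximation in $W^{1,2}$ we may take $\rho=\psi u^\sigma$ with $0\le\psi\in C_c^\infty(M)$. Hence $u$ is a supersolution.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem A]
Assume i), and let $\bar u$ be given by Proposition \ref{super}. If $\tilde b\ge b_+-\bar u^{\tau-\sigma}$, then $\bar u$ is a supersolution for the coefficients $(\tilde b,c)$. So Proposition \ref{min} gives iii) with $\ep=\bar u^{\tau-\sigma}$. Clearly iii) implies ii).

Assume ii). Then $(P_0)$ has a solution $u$. Suppose that $\lambda(K)\le0$ for some compact $K\subset B_0$. Lemma \ref{lsc} provides $\varphi\ne0$, vanishing a.e.\ outside $K$, with $Q(\varphi)\le0$. Since $b_+\varphi=0$, inequality \eqref{pic} for $(P_0)$ gives
\[
0\ge\int_M|\nabla\varphi-\varphi\nabla\log u|^2+\int_Mcu^{\tau-1}\varphi^2+\int_{\dM}\left(G(x,u)-G_\infty\right)\varphi^2 .
\]
All three terms are non-negative, so they vanish. By the first, $\varphi/u$ is a nonzero constant. By the other two, $c\equiv0$ and $G(x,u)=G_\infty$ a.e.\ on $\dM$. This contradicts \eqref{H}, and i) follows.

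Finally, if $b_-$ has compact support, then $b_\theta\ge b_+-\ep$ for small $\theta$.
\end{proof}

\begin{proof}[Proof of Corollary B]
Let the two inequalities hold outside the compact set $K$. Then $\supp b_-\subset K$, so $\theta^*>0$ by Theorem A. Any constant $\Lambda\ge\max\{1,\gamma,\Gamma^{1/p}\}$ is a supersolution of $(P_\theta)$ on $M\setminus K$. If also $\Lambda>\max_Ku_\theta$, then $\min\{u_\theta,\Lambda\}$ is a supersolution on $M$. Proposition \ref{min} gives $u_\theta\le\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Theorem A, $(P_0)$ is solvable, so we may assume $\theta^*>0$. By (E3) it is enough to bound $u=u_\theta\ge u_0$ locally, uniformly in $\theta<\theta^*$. On $M\setminus Z$ we have $b_\theta=b_+$, and Proposition \ref{KO} gives the bound. It remains to work near a set $K'$ as in \eqref{cut}. If $Z\cap\dM=\emptyset$, we take $\zeta$, and the set $\Omega$ below, inside $\inn M$, and all boundary terms disappear. In this proof $f$ has coefficient $b_\theta$.

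\emph{Step 1: stability.} Let $\Omega\supset\supp\zeta$ be open and relatively compact. We claim that
\begin{equation}\label{stab}
\int_M\left(|\nabla\xi|^2-f_t(x,u)\xi^2\right)-\int_{\dM}g_t(x,u)\xi^2\ge0\qquad\text{for }\xi\in W_0^{1,2}(\Omega).
\end{equation}
Otherwise, under the constraint $\int_M\xi^2+\int_{\dM}\xi^2=1$, this form has a minimum $-\kappa<0$, attained at some $\xi\ge0$. Test its Euler--Lagrange equation with $\psi\min\{\xi/\epsilon,1\}$, where $0\le\psi\in C_c^\infty(M)$, and let $\epsilon\to0$. This shows that $\xi$, extended by zero, satisfies
\[
-\Delta\xi\le(f_t(x,u)-\kappa)\xi,\qquad\partial_\nu\xi\le(g_t(x,u)-\kappa)\xi
\]
weakly on $M$. By (E2), $\xi$ is bounded. Since $f_t$ and $g_t$ are continuous, $u-s\xi$ is a supersolution for small $s>0$. This contradicts Proposition \ref{min}.

\emph{Step 2: elimination of $b$.} Let $1\le k<k_+:=\sigma+\sqrt{\sigma p}$, so that $d_k:=\sigma(2k-1)-k^2>0$. Test the equation with $\sigma\zeta^2u^{2k-1}$ and subtract \eqref{stab} with $\xi=\zeta u^k$. The terms containing $b_\theta$ cancel. Those containing $\nabla\zeta$ are bounded, by Proposition \ref{KO} and Caccioppoli's inequality. We obtain
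\begin{equation}\label{key}
\begin{aligned}
d_k\int_M\zeta^2u^{2k-2}|\nabla u|^2\le{}&C+\int_M\left(pa+(\sigma-\tau)cu^{\tau-1}\right)\zeta^2u^{2k}\\
&+\sum_i(\sigma-q_i)\int_{\dM}g_iu^{q_i-1}\zeta^2u^{2k}.
\end{aligned}
\end{equation}
By \eqref{G} and $u\ge u_0$, all coefficients of $\zeta^2u^{2k}$ are bounded above. So (E1) gives
\begin{equation}\label{w12}
\|\zeta u^k\|_{W^{1,2}}\le C(1+\|\zeta u^k\|_{L^2}).
\end{equation}
Let $S=\supp\zeta$ and $n_\theta=\|\zeta u\|_{L^2}$. Let $\chi=m/(m-2)$ if $m\geq3$, and $\chi=2$ if $m=2$. As $u$ is uniformly bounded on $S\cap\{\zeta<1\}$, Sobolev's inequality gives $\|u\|_{L^{2k\chi}(S)}\le C(1+\|u\|_{L^{2k}(S)})$. Interpolating between $L^2$ and $L^{2k\chi}$, we get
\begin{equation}\label{rh}
\|u\|_{L^{2k\chi}(S)}\le C(1+n_\theta).
\end{equation}

\emph{Step 3: $n_\theta$ is bounded.} Suppose not, and put $z_\theta=\zeta u_\theta/n_\theta$. By \eqref{w12}, along a sequence $\theta\uparrow\theta^*$ we have $z_\theta\to z$ weakly in $W^{1,2}$, in $L^2(M)$ and $L^2(\dM)$, and almost everywhere on both. Moreover $\|z\|_{L^2}=1$ and $z=0$ a.e.\ outside $K'$. Let $g_*$ be the coefficient of $t$ in \eqref{G}, possibly zero. Since $d_1=p$, inequality \eqref{key} with $k=1$ yields
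\begin{equation}\label{qz}
\int_M\left(|\nabla z|^2-az^2\right)-\int_{\dM}g_*z^2\le0 .
\end{equation}

We claim that $g_iz=0$ a.e.\ on $\dM$ whenever $q_i>1$. By Fatou's lemma it suffices to show that $\int_{\dM}|g_i|z_\theta^{q_i+1}\to0$. If $q_i<\sigma$, then \eqref{key} with $k=1$ bounds this integral by $Cn_\theta^{1-q_i}$. If $q_i=\sigma$, the equation tested with $\zeta^2u$ bounds it by
\[
\theta^*\int_Mb_-z_\theta^{\sigma+1}+Cn_\theta^{1-\sigma}.
\]
By \eqref{neg}, $\lim u_\theta$ is finite a.e.\ on $\{b<0\}$, so $z=0$ there. By \eqref{rh} with $k=\sigma$, the $z_\theta$ are bounded in $L^{2\sigma}$, and $2\sigma>\sigma+1$. Hence the last integral tends to zero, and the claim follows.

Now $G_\infty=g_*$ at the points where all $g_i$ with $q_i>1$ vanish. Thus \eqref{qz} reads $Q(z)\le0$, which contradicts $\lambda(K')>0$.

\emph{Step 4: conclusion.} Condition \eqref{JL} says that $p(m-2)<4k_+$. So we can choose $k<k_+$ with $s=2k\chi/p>m/2$. On $S$ we have $-\Delta u\le C(1+u^p)u$ and $\partial_\nu u\le Cu$, and $u^p$ is bounded in $L^s(S)$ by \eqref{rh}. By (E2), $u$ is uniformly bounded near $K'$.
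\end{proof}

\begin{proof}[Proof of Theorem D]
Let $u$ be a solution, $v=u^{-p}$, and let $(\rho,Y)$ be a test pair. Test the equation with $\rho u^{-\sigma}$ and add the divergence theorem for $vY$. This gives
\begin{multline*}
\int_M\rho\Phi(x,v)+\int_{\dM}\left(\rho\Psi(x,v)+\g Y\nu v\right)\\
=\int_Mv\left(\dv Y+\g{\nabla\rho-pY}{\nabla\log u}-\sigma\rho|\nabla\log u|^2\right)\le\int_M\mathcal Rv .
\end{multline*}
Hence \eqref{D} holds for every $\Lambda\ge u$. This proves necessity in a) and b), and shows that $\theta^*$ is at most the infimum in c). Sufficiency in a) follows from Propositions \ref{dual} and \ref{min}.

For the rest, write $\ell=\Lambda^{-p}\ge0$. Each integrand in $I_\Lambda$ is the supremum over $v>\ell$ of a concave function of $v$, so it is concave and non-increasing in $\ell$. Therefore the set of pairs $(b,\ell)$ satisfying \eqref{D} is convex, and is stable under decreasing $\ell$.

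For b), take an exhaustion by compact sets $K_n$, $n\ge1$, with corresponding constants $T_n$, which we may assume increasing. Let $\ell_n=T_n^{-p}\mathbf 1_{K_n}$, and choose a positive continuous $\ell\le\sum2^{-n}\ell_n$. On $K_n$ we have $\ell\le\sum_{j<n}2^{-j}\ell_j+2^{1-n}\ell_n$, which is a convex combination. Each test pair is supported in some $K_n$, so \eqref{D} holds for $(b,\ell)$, and a) applies.

For c), let $\theta_1>0$ be finite and at most the infimum. Condition \eqref{D} holds for $(b_+,u_0^{-p})$, and hence for $(b_+,0)$. It then holds for $(b_{\theta_1},0)$: pairs with $\int b_-\rho=0$ are covered by $(b_+,0)$, and the others by the choice of $\theta_1$. By convexity it holds for $(b_{s\theta_1},(1-s)u_0^{-p})$, $0\le s<1$. By a), $(P_{s\theta_1})$ has a solution not exceeding $(1-s)^{-1/p}u_0$. So $\theta^*\ge\theta_1$, which proves the formula. Taking $\theta_1=\theta^*$ gives the estimate.
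\end{proof}

\section{Appendix}
We collect here the examples showing that Theorems A and C are sharp.

\begin{pro}\label{ex1}
In each of the following cases there are a Lipschitz $b\ge0$ and a smooth $c>0$ for which \eqref{P} has no positive solution.
\begin{itemize}
\item[a)] $M,a,g$ are arbitrary, and $B_0$ is any prescribed closed set with a noncompact component.
\item[b)] $M=\{x\in\R^m:x_m\ge-1\}$, $a=0$, $g$ is arbitrary, and $V_N(t)=O(t^{1-m}(\log t)^{-m})$ for every bounded $N$. In particular $|\log b|^{m-1}\in L^1_{loc}(M)$.
\end{itemize}
\end{pro}

Note that $\lambda(K)>0$ for all compact $K\subset B_0$ in case b). The same is true in case a) if, for instance, $a=-1$ and $g=0$.

\begin{proof}
We make two observations about a solution $u$ and a constant $\Lambda>0$.

First, let $D\subset\subset\inn M$ be a small coordinate ball. If $c$ is large enough on a slightly larger ball, in terms of $\Lambda,a,b$ and the balls only, then $u\ge\Lambda$ on $D$. This is the comparison in Lemma \ref{bar}, applied to a multiple of $\xi_1$.

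Second, let $\Omega\subset\subset\inn M$ be open and connected, let $D,D'\subset\subset\Omega$ with $D$ a ball, and suppose that $b\le\Lambda^{-p}$ on $\Omega$. Then $w=\min\{u,\Lambda\}$ satisfies $\Delta w\le(1+|a|)w$ weakly on $\Omega$. By the weak Harnack inequality \cite[Theorem 8.18]{GT},
\begin{equation}\label{har}
u\ge\Lambda\text{ on }D\quad\Longrightarrow\quad u\ge\Lambda/C\text{ on }D',
\end{equation}
with $C$ independent of $\Lambda$, $b$, $c$ and $u$.

a) Fix a point $o$ in a noncompact component of $B_0$. Choose connected open sets $\Omega_j\subset\subset\inn M\cap\{\dist(\cdot,B_0)<1/j\}$, points $o_j\in\Omega_j$ with $o_j\to o$, and small balls $D_j\subset\subset\Omega_j$ leaving every compact set. Let $C_j$ be the constant in \eqref{har} for $\Omega_j,D_j,\{o_j\}$, and put $\Lambda_j=jC_j$. Take $b=\omega(\dist(\cdot,B_0))$, where $\omega\geq0$ is Lipschitz, vanishes only at $0$, and satisfies $\omega\le\Lambda_j^{-p}$ on $[0,1/j]$. Since the $D_j$ go to infinity, one smooth $c$ forces $u\ge\Lambda_j$ on $D_j$ for all $j$. Then $u(o_j)\ge j$, which is impossible.

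b) Let $r_k=1/(k\log k)$ for $k\ge10$. Then $r_k\le2r_{k+1}$ and $\sum r_k=\infty$. Split the indices into consecutive finite blocks so that the sum of the $r_k$ over the $n$-th block exceeds $n$. Set $y_k=0$ for the first index of each block, and $y_{k+1}=y_k+r_ke_1$ within a block. By scaling, a single constant $C>1$ works in \eqref{har} for all concentric balls $\Omega=B_{5r}$, $D=B_r$, $D'=B_{4r}$ with $r\le r_{10}$. Define
\[
b(x)=\inf_k\left(C^{-pk}+\dist(x,B_{5r_k}(y_k))\right).
\]
Within a block $B_{r_k}(y_k)\subset B_{4r_{k+1}}(y_{k+1})$. So $u\ge C^{k+1}$ on $B_{r_{k+1}}(y_{k+1})$ implies $u\ge C^k$ on $B_{r_k}(y_k)$. The last balls of the blocks go to infinity, so one smooth $c$ forces $u\ge C^k$ on $B_{r_k}(y_k)$ for the last index $k$ of every block. Going backwards, $u(0)\ge C^k$ for the first index of every block, which is impossible.

Finally, $\{b<e^{-t}\}$ is covered by the balls $B_{6r_k}(y_k)$ with $k>t/(p\log C)$, together with the tube of radius $6e^{-t}$ about the $x_1$-axis. This gives the bound on $V_N$.
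\end{proof}

\begin{pro}\label{ex2}
Suppose that \eqref{JL} fails, and let $\tau<1$. On the closed unit ball of $\R^m$ there are smooth data satisfying all the other hypotheses of Theorem C, including \eqref{G}, for which $\theta^*=1$ and $(P_1)$ has no positive solution.
\end{pro}

\begin{proof}
Put $r=|x|$, $\kappa=2/p$, $A=\kappa(m-2-\kappa)$ and $\gamma=\frac{m-2}2-\kappa$. The failure of \eqref{JL} means that $\gamma\ge2+2\sqrt{\sigma/p}$. Hence $\gamma>2$ and
\[
\gamma^2-pA=(\gamma-2)^2-4\sigma/p\ge0 .
\]
The function $U=(A/r^2)^{1/p}$ solves $-\Delta U=U^\sigma$ for $r>0$. Let $0\le\chi\le1$ be smooth, equal to $1$ near $0$ and to $0$ near $\dM$. Set
\begin{gather*}
a=(1-\chi)U^p,\qquad b=1-2\chi,\qquad c=(1-\chi)U^{\sigma-\tau},\\
G(t)=-\kappa+\kappa\gamma(1-t^p/A).
\end{gather*}
Then $f(x,t)\ge t^\sigma$ for $t\le U(x)$, with equality at $t=U(x)$, and $U$ solves $(P_1)$ away from the origin. Since $B_0\subset\inn M$ and $A=(m-2)^2/4-\gamma^2$, Hardy's inequality gives i). So $u_0$ exists, and $u_0\in C^2(M)$.

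In terms of $v=u^{-p}$, the inequalities defining a supersolution are
\[
\mathcal N(v):=\frac1p\Delta v-\frac\sigma{p^2}\frac{|\nabla v|^2}v\ge\Phi(x,v),\qquad-\frac1p\partial_\nu v\ge\Psi(x,v),
\]
and $\mathcal N$ is concave. Let $v_*=U^{-p}=r^2/A$. For $0\le\theta<1$, the positive $C^2$ function $\theta v_*+(1-\theta)u_0^{-p}$ therefore gives a supersolution of $(P_\theta)$. So $\theta^*\ge1$.

Now let $h=r^{2-\gamma}/A$ and $w_\epsilon=(v_*+\epsilon h)^{-1/p}<U$, where $\epsilon>0$. By concavity and a direct computation, for $r>0$,
\[
\mathcal N(v_*+\epsilon h)\le\mathcal N(v_*)+\epsilon\mathcal N'(v_*)h=1+\frac{\epsilon h}{pr^2}(pA-\gamma^2)\le1 .
\]
Thus $-\Delta w_\epsilon\le w_\epsilon^\sigma\le f(x,w_\epsilon)$. On $\dM$,
\[
\partial_\nu\log w_\epsilon=-\kappa+\tfrac12\kappa\gamma(1-w_\epsilon^p/A)<G(w_\epsilon).
\]
Suppose that $u$ solves $(P_1)$. The function $(u^{-p}-v_*)/h$ extends continuously by $0$ at the origin and is positive nearby. So it has a maximum $\epsilon>0$ at some $x_0\ne0$. Then $w_\epsilon\le u$, with equality at $x_0$. The strict boundary inequality excludes $x_0\in\dM$. The strong maximum principle now gives $u=w_\epsilon$ on the punctured ball. This is impossible, because $w_\epsilon\to0$ at the origin.
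\end{proof}

\end{document}
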